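\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\newtheorem{notation}[definition]{Notation}
\newtheorem*{DML}{Dynamical Mordell--Lang Conjecture}
\setlist[enumerate,1]{label=(\roman*)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Sparse return sets in complex analytic dynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

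\begin{abstract}
The complex analytic analogue of the dynamical Mordell--Lang conjecture is false, and Yang has determined the extent of its failure for diagonal contractions in dimension two. We show that it holds up to a set of polylogarithmic size for every attracting germ of biholomorphism, in every dimension. For diagonal contractions we reach the very sparse bound that Yang asks for, provided that the eigenvalues give rise to at most one independent rotation or that the rotations avoid a null set. The main new ingredient is that a linear recurrence sequence with roots of modulus one takes only $(\log L)^{O(1)}$ orders of magnitude on $L$ consecutive integers.
\end{abstract}

\section{Introduction}

The dynamical Mordell--Lang (DML) conjecture of Ghioca and Tucker \cite{GT09} describes the times at which an orbit can visit a subvariety.

\begin{DML}
Suppose that $\Phi$ is an endomorphism of a complex quasi-projective variety $X$, that $V\subseteq X$ is Zariski closed, and that $x\in X(\C)$. Then finitely many arithmetic progressions make up the set $\{n\in\N\mid\Phi^n(x)\in V\}$.
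\end{DML}

Here $0\in\N$, and a single integer counts as an arithmetic progression. The following cases are known.

\begin{enumerate}
\item \'Etale endomorphisms \cite{BGT10}.
\item Endomorphisms of $\mathbb{A}^2$ \cite{Xie17,Xie23}.
\item Split endomorphisms of products of curves, by the recent preprint \cite{Zha26}.
\end{enumerate}

For a general endomorphism, the conjecture holds up to a set of Banach density zero \cite{BGT15}. The book \cite{BGT16} surveys the subject.

Attracted orbits are a basic obstacle, since the interpolation method behind (i) and (iii) does not apply to them. They lead to a local analytic problem, in which infinitely many sporadic returns can really occur. In the $p$-adic setting of \cite{BGKT10}, these returns are extremely rare. We use the terminology of \cite{Yan26}.

\begin{definition}
A set $E\subseteq\N$ is \emph{very sparse} if $|E\cap[0,X]|$ is $o(\log\cdots\log X)$ for any fixed number of logarithms. The union of such a set with finitely many arithmetic progressions is called \emph{almost periodic}.
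\end{definition}

Yang showed that infinitely many sporadic returns occur over $\C$ as well \cite[Proposition 1.4]{Yan26}, and raised the following question.

\begin{question}[{\cite[Question 1.5]{Yan26}}]\label{q}
Let $f\in\C\{z_1,\dots,z_N\}$ be a convergent power series and let $a_1,\dots,a_N$ lie in the open unit disc. Is the set of large $n$ with $f(a_1^n,\dots,a_N^n)=0$ almost periodic?
\end{question}

The answer is positive for $N=2$ \cite[Proposition 1.6]{Yan26}. When the $a_i$ and the coefficients of $f$ are algebraic, equations of this kind can be studied with the subspace theorem, as in \cite{CZ05}. For arbitrary complex data and $N\geq3$, we know of no earlier quantitative bound. Our main theorem gives one. It needs no arithmetic hypothesis, and the map need not be linear.

\begin{theorem}\label{main}
Let $\Phi\colon(\C^N,0)\to(\C^N,0)$ be a holomorphic germ whose eigenvalues $a_1,\dots,a_N$ satisfy $0<|a_i|<1$. Let $f$ be holomorphic near $0$, and let $x$ be a point whose orbit stays in the domains of $\Phi$ and $f$ and tends to $0$. Then $\{n\in\N\mid f(\Phi^n(x))=0\}$ is the union of finitely many arithmetic progressions and a set $E$ such that, for some constant $C$,
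\begin{equation}\label{polylog}
|E\cap[m,m+L]|\leq C(\log L)^C\qquad\text{for all integers }m\geq0,\ L\geq3.
\end{equation}
\end{theorem}

This has a consequence for the algebraic conjecture. In it, the map may be ramified or undefined away from the limit cycle.

\begin{corollary}\label{alg}
Let $\Phi$ be a rational self-map of a smooth complex variety $X$. Suppose that the orbit of $x\in X(\C)$ is well defined and converges to an attracting cycle, at whose points $\Phi$ is regular and \'etale. Then for every Zariski closed $V\subseteq X$, the set $\{n\in\N\mid\Phi^n(x)\in V\}$ is the union of finitely many arithmetic progressions and a set satisfying \eqref{polylog}.
\end{corollary}

We return to Question \ref{q}. After deleting variables, we may assume that no $a_i$ vanishes. Let $G(a)$ be the group of those products $a_1^{k_1}\cdots a_N^{k_N}$, with $k_i\in\Z$, that have modulus one. Its rank is at most $N-1$. This rank, rather than the dimension, governs the difficulty of the question.

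\begin{theorem}\label{vs}
There are sets $\mathcal{N}_s\subseteq(S^1)^s$ of measure zero, with $\mathcal{N}_0=\mathcal{N}_1=\emptyset$, that have the following property. If $\omega_1,\dots,\omega_s\in G(a)$ generate $G(a)$ modulo torsion and $(\omega_1,\dots,\omega_s)\notin\mathcal{N}_s$, then Question \ref{q} has a positive answer for $a_1,\dots,a_N$ and every $f$.
\end{theorem}

The case $s\leq1$ contains Yang's result for $N=2$. We do not settle Question \ref{q} completely: for $s\geq2$ and rotations in $\mathcal{N}_s$, our best bound is \eqref{polylog}.

At a zero of $f(a_1^n,\dots,a_N^n)$, the leading part of the series is exponentially small compared with its usual size. Because of Liouville numbers, this fact alone yields nothing beyond density zero \cite[Remark 3.6]{Yan26}. We use instead that two of the first few parts of the series must have the \emph{same} size. So $n$ can be read off, up to a bounded error, from the sizes of two linear recurrence sequences. Theorem \ref{main} then follows from the next result.

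\begin{theorem}\label{orders}
For every $r\geq1$ there is a constant $C$ with the following property. Let $u(n)=\sum_{j=1}^{r}p_j(n)\omega_j^n$, where $|\omega_j|=1$ and the $p_j$ are complex polynomials of degree at most $r$. Then for all integers $m$ and $L\geq3$, the set
$$
\big\{\lfloor\log|u(n)|\rfloor\ \big|\ m\leq n\leq m+L,\ u(n)\neq0\big\}
$$
has at most $C(\log L)^C$ elements.
\end{theorem}

The constant depends neither on the roots nor on the coefficients, although the nonzero values of $u$ can be arbitrarily small. The example $u(n)=n$ shows that the exponent must be at least $1$.

The proof of Theorem \ref{orders} borrows from the counting of rational points on transcendental sets. We use the determinant method of Bombieri and Pila \cite{BP89}, together with the Weierstrass polydiscs and the induction on algebraic varieties from the work of Binyamini and Novikov on Wilkie's conjecture \cite{BN17}; see also \cite{Bin22,BNZ24}. Rational points close to a transcendental set were counted by Habegger \cite{Hab18}. The additional step here concerns the points that are not close to the zero set. We do not count those points, but show by analytic continuation that they give few orders of magnitude.

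Section \ref{sec2} is devoted to Theorem \ref{orders}. The results on return sets are deduced in Section \ref{sec3}.

\section{Orders of magnitude of recurrence sequences}\label{sec2}

The goal of this section is Theorem \ref{orders}. Shifting $n$ preserves the shape of $u$, so we take $m=0$. We begin by viewing the terms of $u$ as values of an entire function at lattice points.

\begin{notation}
Put $d=r+1$ and $\ee(z)=e^{2\pi iz}$, and write $\omega_j=\ee(\theta_j)$ with $0\leq\theta_j<1$. Let $y_0,\dots,y_r$ be the coordinates of $\C^d$.
\begin{enumerate}
\item
With $\{\cdot\}$ denoting the fractional part, set
$$
y(n)=(n/L,\{n\theta_1\},\dots,\{n\theta_r\}),\qquad U(y)=\sum_{j=1}^{r}p_j(Ly_0)\ee(y_j).
$$
Then $u(n)=U(y(n))$. Let $\Sigma=\{y(0),\dots,y(L)\}\subseteq[0,1]^d$.
\item
The linear forms $\xi_0=Ly_0$ and $\xi_j=L\theta_jy_0-y_j$, for $1\leq j\leq r$, are a second system of coordinates. They take integer values on $\Sigma$.
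\item
We write $B(p,R)$ for an open Euclidean ball. In this section, $C$ stands for positive constants that depend only on $r$ and may change from line to line. The parameters $D$ and $\nu$ are integers at least $2$, so constant factors can be absorbed into $D^C$ or $\nu^C$.
\item
Let $Z$ be a closed analytic subset of an open subset of $\C^d$, empty or of pure dimension $j$. We say that $Z$ has \emph{degree at most $\nu$} if $Z\cap\Lambda$ has at most $\nu$ isolated points for every affine subspace $\Lambda$ of dimension $d-j$.
\end{enumerate}
\end{notation}

An irreducible algebraic variety of degree at most $D$ also has degree at most $D$ in the sense of (iv), and it is cut out by polynomials of degree at most $D$. For transcendental sets we use Khovanskii's theorem.

\begin{lemma}\label{khov}
Let $M\leq2d$. Consider a subset of $\C^M$ defined by the vanishing of complex polynomials of degree at most $D$ in $z_1,\dots,z_M,\ee(z_1),\dots,\ee(z_M)$. It has at most $D^C$ isolated points in $B(0,4d)$.
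\end{lemma}

\begin{proof}
Take real and imaginary parts. On a fixed box containing the ball, they are polynomials of degree $O(D)$ in a fixed Pfaffian chain. The number of connected components of their common zero set is bounded by a polynomial in the degree, independently of the coefficients. See \cite{Kho91} or \cite[Section 3]{GV04}.
\end{proof}

Next we present an analytic set as a branched covering of a ball that is not too small. This is a version of the Weierstrass polydisc construction of \cite{BN17,Bin22}, and we include the proof. We refer to \cite{Chi89} for the standard facts on analytic sets used below.

\begin{lemma}\label{proj}
Let $Z\subseteq B(p,R)\subseteq\C^d$ be closed and analytic, of pure dimension $j$ and degree at most $\nu$. There are a radius $\rho\geq R\nu^{-C}$, an orthogonal projection $\pi$ onto a subspace $W$ of dimension $j$, and an open set $\Omega$ such that
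$$
B(p,\rho)\subseteq\Omega\subseteq B(p,R),\qquad\pi(\Omega)=B_W(\pi p,\rho),
$$
and $\pi\colon Z\cap\Omega\to B_W(\pi p,\rho)$ is proper.
\end{lemma}

\begin{proof}
We may take $p=0$ and $R=1$. We use induction on the codimension, the case $j=d$ being trivial. Let $j<d$.

By Wirtinger's formula, the volume of $Z$ is the sum of the volumes of its projections to the coordinate $j$-planes, counted with multiplicity. Hence it is at most $C\nu$. By Lelong's inequality, the part of $Z$ within distance $\varepsilon<1/8$ of a point of $Z\cap B(0,3/4)$ has volume at least $\varepsilon^{2j}/C$. Therefore $Z\cap B(0,3/4)$ is covered by $C\nu\varepsilon^{2-2d}$ balls of radius $\varepsilon$.

It follows that the vectors $v$ whose circle $S^1v$ comes within $\varepsilon$ of $Z\cap B(0,3/4)$ fill a volume of at most $C\nu\varepsilon^{2-2d}\varepsilon^{2d-1}=C\nu\varepsilon$. For a suitable $\varepsilon=\nu^{-C}$ we can thus choose $v$ outside this set with $1/4<|v|<1/2$. Put
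$$
\Omega_1=\{w+\lambda v\mid w\in v^{\perp},\ |w|<\varepsilon,\ |\lambda|<1\}.
$$
The set $Z$ contains no point $w+\lambda v$ with $|w|<\varepsilon$ and $|\lambda|=1$. So the projection $\pi_1\colon Z\cap\Omega_1\to B_{v^\perp}(0,\varepsilon)$ is proper, and its fibres are finite. Its image $Z_1$ is analytic of pure dimension $j$. An isolated point of $Z_1\cap\Lambda$ lifts to an isolated point of $Z\cap\pi_1^{-1}(\Lambda)$, so $Z_1$ has degree at most $\nu$.

The induction hypothesis gives $\rho,\pi_2,\Omega_2$ for $Z_1$. We take $\pi=\pi_2\pi_1$ and $\Omega=\Omega_1\cap\pi_1^{-1}(\Omega_2)$.
\end{proof}

Unless $Z\cap\Omega$ is empty, the map in Lemma \ref{proj} is an open branched covering with at most $\nu$ sheets. The Schwarz lemma extends to it as follows.

\begin{lemma}\label{schwarz}
In the situation of Lemma \ref{proj}, let $g$ be holomorphic on $\Omega$ with $|g|\leq1$. Let $z_0\in B_W(\pi p,\rho/2)$ and let $t\geq1$ be an integer. Assume that $g$ vanishes on the fibre of $Z\cap\Omega$ over $z_0$. If $t>1$, assume also that $z_0$ is not a branch value and that $g|_Z$ vanishes to order at least $t$ at each point of this fibre. Then
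$$
|g(y)|\leq2\left(\frac{2|\pi y-z_0|}{\rho}\right)^{t/\nu}
$$
for every $y\in Z\cap\Omega$ with $|\pi y-z_0|<\rho/2$.
\end{lemma}

\begin{proof}
Let $\mu\leq\nu$ be the number of sheets. The elementary symmetric functions $\sigma_1,\dots,\sigma_\mu$ of the values of $g$ on the fibres are holomorphic on $B_W(\pi p,\rho)$. They satisfy $|\sigma_i|\leq\binom{\mu}{i}$ and vanish to order at least $t$ at $z_0$. Writing $\eta=2|\pi y-z_0|/\rho<1$, we get $|\sigma_i(\pi y)|\leq\binom{\mu}{i}\eta^t$. The identity $g(y)^\mu=\sum_i\pm\sigma_i(\pi y)g(y)^{\mu-i}$ now gives $|g(y)|^\mu\leq2^\mu\eta^t$.
\end{proof}

We can now capture the points of $\Sigma$ that are very close to an analytic set of small dimension.

\begin{lemma}\label{near}
Let $A\subseteq\C^d$ be an irreducible algebraic variety of dimension $k\geq1$. Let $\nu\geq\log L$, $p\in[0,1]^d$ and $1/\nu\leq R\leq1$. Let $Z\subseteq B(p,R)$ be closed and analytic, of pure dimension $k-1$ and degree at most $\nu$. Then there are $\delta\geq\exp(-\nu^C)$ and a polynomial $Q$ of degree at most $\nu^C$, not identically zero on $A$, which vanishes at every $y\in\Sigma\cap B(p,R/2)$ with $\dist(y,Z)<\delta$.
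\end{lemma}

\begin{proof}
If $k=1$, then $Z$ has at most $\nu$ points. Distinct points of $\Sigma$ are at least $1/L$ apart. So for $\delta=1/(2L)$ there are at most $\nu$ points $y$ to consider, and a product of affine linear functions will do. Assume from now on that $k\geq2$.

For $q\in B(p,R/2)$, Lemma \ref{proj} applied in $B(q,R/2)$ gives a radius $\rho\geq\rho_0$, where $\rho_0=\nu^{-C}$ is independent of $q$. The ball $B(p,R/2)$ is covered by $\nu^C$ balls $B(q,\rho_0/100)$ with such centres. It suffices to find a polynomial for each of them and to multiply. So fix $q$, with the corresponding $\rho,\pi,\Omega$. Choose a point $z_0$ that is not a branch value and satisfies $|z_0-\pi q|<\rho/100$.

Let $b$ be a large integer, depending only on $r$, and put
$$
T=2\nu^{1+b(k-1)},\qquad t=\nu^bT,\qquad M=T^k,\qquad\delta=e^{-t/\nu}.
$$
For large $b$ we have $\delta\leq\rho_0/100$.

Choose $k$ of the coordinates $\xi_j$ that are algebraically independent on $A$. Let $\mathcal{P}$ be the span of the $M$ monomials in them with all exponents less than $T$. No nonzero element of $\mathcal{P}$ vanishes on $A$. Give $\mathcal{P}$ the Hermitian norm for which the monomials are orthonormal. On $B(p,1)$, the unit vectors of $\mathcal{P}$ and their gradients are bounded by $H=L^{C_0T}$, where $C_0$ depends on $r$ but not on $b$.

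Vanishing to order $t$ along $Z$ at all points of $Z\cap\Omega$ over $z_0$ amounts to at most $\nu t^{k-1}=M/2$ linear conditions. So $\mathcal{P}$ has an orthonormal basis $g_1,\dots,g_M$ whose first $M/2$ elements satisfy these conditions.

Let $y\in\Sigma\cap B(q,\rho_0/100)$, and suppose that $|y-y'|<\delta$ for some $y'\in Z$. Then $y'\in\Omega$ and $|\pi y'-z_0|<3\rho/100$. Applying Lemma \ref{schwarz} to $g_i/H$, we obtain
$$
|g_i(y)|\leq|g_i(y')|+H\delta\leq3H\delta\qquad(i\leq M/2).
$$
Hence any $M$ such points $y^{(1)},\dots,y^{(M)}$ satisfy
$$
\big|\det\big(g_i(y^{(l)})\big)\big|\leq M!\,H^M(3\delta)^{M/2}\leq\big(2MH\delta^{1/2}\big)^M.
$$
As $\log L\leq\nu$, we have $\log(2MH)\leq C_1\nu T$ with $C_1$ independent of $b$. On the other hand, $\log(1/\delta)=\nu^{b-1}T$. So for large $b$ the determinant has modulus less than $1$.

A unitary change of basis does not affect this modulus, and in the monomial basis the determinant is an integer. It is therefore zero. Thus the matrix of values of the monomials at all the points in question has rank less than $M$, and some nonzero element of $\mathcal{P}$ vanishes at all of them. Its degree is at most $kT\leq\nu^C$.
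\end{proof}

The remaining points are treated with the following consequence of Bloch's theorem.

\begin{lemma}\label{bloch}
Let $g$ be holomorphic and nowhere zero on a disc in $\C$ of centre $\zeta$ and radius $\eta$. If $g$ is constant, or takes each value at no more than $\nu$ points, then $|g'(\zeta)/g(\zeta)|\leq C\nu/\eta$.
\end{lemma}

\begin{proof}
Assume that $g$ is not constant. The image of $\log g$ contains no disc of radius $4\nu$, because such a disc contains $\nu+1$ points with the same exponential. By Bloch's theorem, this image contains a disc of radius $\eta|g'(\zeta)/g(\zeta)|/C$.
\end{proof}

For a subset $S\subseteq\C^d$, write
$$
\mathcal{M}(S)=\big\{\lfloor\log|U(y)|\rfloor\ \big|\ y\in\Sigma\cap S,\ U(y)\neq0\big\}.
$$
The next proposition is the inductive step.

\begin{proposition}\label{step}
Let $A\subseteq\C^d$ be an irreducible algebraic variety of dimension $k\geq1$ and degree at most $D$, where $D\geq\log L$. There is a polynomial $Q$ of degree at most $D^C$, not identically zero on $A$, such that $|\mathcal{M}(A\setminus\{Q=0\})|\leq D^C$.
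\end{proposition}

\begin{proof}
We may assume that $U$ does not vanish identically on $A$. Since $A$ is also irreducible as an analytic set, $U$ then vanishes on no nonempty open subset of $A$.

For $p\in[0,1]^d$, Lemma \ref{proj} applied to $A\cap B(p,1/2)$ gives a radius $\rho\geq\rho_0=D^{-C}$. The cube is covered by $D^C$ balls $B(p,\rho_0/8)$, and it is enough to treat the points of $\Sigma\cap A$ in one of them. Fix $p$, with the corresponding $\rho,\pi,W,\Omega$, and put $B=B_W(\pi p,\rho)$. We may assume that $A\cap\Omega\neq\emptyset$, so that $\pi\colon A\to W$ is dominant.

\medskip
\emph{Step 1: the bad set.}
Choose linear coordinates $(z,w_1,\dots,w_{d-k})$ with $z=\pi$. The Zariski closure of the image of $A$ under $(z,w_i)$ is defined by an irreducible polynomial $F_i(z,w_i)$ of degree at most $D$, which involves $w_i$. The polynomial $J=\prod_i\partial F_i/\partial w_i$ has degree at most $dD$ and does not vanish identically on $A$. By the implicit function theorem, $\pi|_A$ is a local isomorphism wherever $J\neq0$. Put
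$$
Y=A\cap\Omega\cap\{JU=0\},\qquad Z=A\cap\Omega\cap\pi^{-1}(\pi(Y)).
$$
The set $\pi(Y)$ is the zero set of the norm of $JU$, which is a nonzero holomorphic function on $B$. So $Z$ is closed and analytic in $\Omega$, and is empty or of pure dimension $k-1$. Over $B\setminus\pi(Y)$, the set $A\cap\Omega$ is an unbranched covering with at most $D$ sheets, on which $U$ has no zero.

There is an integer $\nu$ with $\max\{D,1/\rho\}\leq\nu\leq D^C$ such that the following hold for all complex affine lines $\ell\subseteq W$ and all $c\in\C$.
\begin{enumerate}
\item The set $Z$ has degree at most $\nu$.
\item If $\ell\cap B\not\subseteq\pi(Y)$, then $\ell\cap\pi(Y)$ has at most $\nu$ points.
\item The set $A\cap\Omega\cap\pi^{-1}(\ell)\cap\{U=c\}$ has at most $\nu$ isolated points.
\end{enumerate}
Indeed, (iii) is a direct application of Lemma \ref{khov}. In (ii) the intersection is discrete, so each of its points lies under an isolated point of $Y\cap\pi^{-1}(\ell)$, and Lemma \ref{khov} applies again. For (i), let $y$ be an isolated point of $Z\cap\Lambda$, and choose $y'\in Y$ in the same fibre. As the fibres of $A\cap\Omega$ are finite, $(y,y')$ is an isolated solution of the system
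$$
y\in A\cap\Lambda,\qquad y'\in A,\qquad J(y')U(y')=0,\qquad\pi y=\pi y'.
$$
We conclude by Lemma \ref{khov} in $\C^{2d}$.

\medskip
\emph{Step 2: removing the points near the bad set.}
Apply Lemma \ref{near} to $Z\cap B(p,\rho)$. We get a polynomial $Q$ of degree at most $D^C$ and a number $\delta\geq\exp(-D^C)$, which we may take smaller than $\rho/8$. Let
$$
S=\{y\in\Sigma\cap A\cap B(p,\rho/8)\mid Q(y)\neq0\}.
$$
Every $y\in S$ satisfies $\dist(y,Z)\geq\delta$. We claim that
\begin{equation}\label{far}
\dist(\pi y,\pi(Y))\geq\tau,\qquad\text{where }\tau=\frac{\rho}{8}\left(\frac{\delta^D}{2}\right)^D.
\end{equation}

Suppose instead that $|\pi y-z_0|<\tau$ for some $z_0\in\pi(Y)$. The fibre of $A\cap\Omega$ over $z_0$ consists of points $x_1,\dots,x_\mu\in Z$, with $1\leq\mu\leq D$. Consider the polynomial
$$
g(x)=\prod_{i=1}^{\mu}\left\langle x-x_i,\frac{y-x_i}{|y-x_i|}\right\rangle,
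$$
where the Hermitian product is linear in its first argument. It vanishes on this fibre and satisfies $|g(y)|\geq\delta^D$. Also $|g|\leq1$ on $\Omega$, whose diameter is at most $1$. Lemma \ref{schwarz}, applied to $A$ with $t=1$, gives $|g(y)|\leq2(2\tau/\rho)^{1/D}<\delta^D$. This contradiction proves \eqref{far}. Note that $\log(1/\tau)\leq D^C$.

\medskip
\emph{Step 3: analytic continuation.}
We may assume $S\neq\emptyset$. Fix $z_*\in\pi(S)$. We show that for every $y\in S$ there is a point $y'\in A\cap\Omega$ over $z_*$ with
\begin{equation}\label{compare}
\big|\log|U(y)|-\log|U(y')|\big|\leq D^C.
\end{equation}
There are at most $D$ points over $z_*$, so this gives $|\mathcal{M}(S)|\leq D^C$ and proves the proposition.

Put $z=\pi y$. We may assume $z\neq z_*$. Let $\ell$ be the complex line through $z$ and $z_*$, and let $F=\ell\cap\pi(Y)$. By \eqref{far} and (ii), the set $F$ has at most $\nu$ points, all at distance at least $\tau$ from $z$ and $z_*$.

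Translate the segment $[z,z_*]$ perpendicularly inside $\ell$, by a signed distance in $[-\tau/2,\tau/2]$. The translations that bring it within $\tau/(4\nu)$ of $F$ have total measure at most $\tau/2$, so we can choose one that does not. Join the ends of the translated segment to $z$ and $z_*$. The resulting path $\gamma$ consists of three segments and has length at most $\rho$. It lies in $B_W(\pi p,\rho/4)$ and stays at distance at least $\tau/(4\nu)$ from $F$.

Lift $\gamma$ to $A\cap\Omega$, starting at $y$, and let $y'$ be the endpoint. At a point $\zeta$ of $\gamma$, the corresponding local inverse $\sigma$ of $\pi$ extends to the disc in $\ell$ with centre $\zeta$ and radius $\min\{\rho/2,\dist(\zeta,F)\}$. The function $g=U\circ\sigma$ has no zero there. By (iii), it is constant or takes each value at no more than $\nu$ points. Lemma \ref{bloch} yields
$$
\left|\frac{g'(\zeta)}{g(\zeta)}\right|\leq C\nu\left(\frac{2}{\rho}+\sum_{\zeta'\in F}\frac{1}{|\zeta-\zeta'|}\right).
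$$
For each $\zeta'\in F$ we have $\int_\gamma|d\zeta|/|\zeta-\zeta'|\leq C\log(\nu/\tau)$. Integrating along $\gamma$, we bound the left side of \eqref{compare} by $C\nu^2\log(\nu/\tau)\leq D^C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orders}]
We show by induction on $k$ that $|\mathcal{M}(A)|\leq D^{C}$ whenever $A\subseteq\C^d$ is irreducible of dimension $k$ and degree at most $D$, with $D\geq\log L$. This is clear for $k=0$. For $k\geq1$, take $Q$ as in Proposition \ref{step}. By B\'ezout's theorem, $A\cap\{Q=0\}$ has at most $D^C$ irreducible components, each of dimension $k-1$ and degree at most $D^C$. The induction hypothesis applies to each of them.

The induction has at most $d$ steps, so the final exponent depends only on $r$. The theorem is the case $A=\C^d$ and $D=\lceil\log L\rceil$.
\end{proof}

\section{Complex analytic DML in arbitrary dimension}\label{sec3}

We now prove Theorem \ref{main}, Corollary \ref{alg} and Theorem \ref{vs}. The first task is to replace the analytic equation by a comparison between two linear recurrence sequences.

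Let $\Phi,f,x$ be as in Theorem \ref{main}. We may assume $f\neq0$, and we may discard finitely many points of the orbit. By the Poincar\'e--Dulac theorem for contractions \cite[\S25]{Arn88}, there are holomorphic coordinates with the following properties. The linear part of $\Phi$ is in Jordan form with diagonal $a_1,\dots,a_N$, and the $j$-th component of $\Phi$ is a linear combination of monomials $z^\kappa$ with $a^\kappa=a_j$. A diagonal linear map is already of this form.

For $\lambda\in\C^\times$, let $W_\lambda$ be the span of the monomials $z^\kappa$ with $a^\kappa=\lambda$. It is finite-dimensional and stable under $\Phi^*$. Filtering by the order of vanishing at $0$, we see that $\lambda$ is the only eigenvalue of $\Phi^*$ on $W_\lambda$. So for $g\in W_\lambda$, the sequence $g(\Phi^n(x))$ is $\lambda^n$ times a polynomial in $n$.

Call $|a^\kappa|$ the \emph{weight} of $z^\kappa$. Let $\rho_1>\rho_2>\cdots$ be the weights occurring in $f$, and let $f_k$ be the sum of the terms of $f$ of weight $\rho_k$. Each $f_k$ is a polynomial, and
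$$
f_k(\Phi^n(x))=\rho_k^nu_k(n),
$$
where $u_k$ is a sequence of the kind considered in Theorem \ref{orders}.

\begin{lemma}\label{balance}
There is an integer $R\geq1$ with the following property. The set $\{n\in\N\mid f(\Phi^n(x))=0\}$ is the union of finitely many arithmetic progressions and a subset of $\bigcup_{1\leq k<l\leq R}E_{kl}$, where $E_{kl}$ is the set of $n$ such that
\begin{equation}\label{twosided}
u_k(n)u_l(n)\neq0\qquad\text{and}\qquad\frac{1}{4R}\leq\frac{\rho_k^n|u_k(n)|}{\rho_l^n|u_l(n)|}\leq4R.
\end{equation}
\end{lemma}

\begin{proof}
Choose $R$ such that $f_1,\dots,f_R$ generate the same ideal of $\C[z]$ as all the $f_k$. For $k>R$, write $f_k=\sum_{i\leq R}q_{ki}f_i$. Keeping only the terms of weight $\rho_k$, we may assume that $q_{ki}$ has pure weight $\rho_k/\rho_i<1$. In particular, $q_{ki}(0)=0$.

Thus every $f_k$ with $k>R$ lies in the ideal $I=\mathfrak{m}\cdot(f_1,\dots,f_R)$ of $\C\{z\}$, where $\mathfrak{m}$ is the maximal ideal. So $f-f_1-\dots-f_R$ lies in $I+\mathfrak{m}^j$ for every $j$, and hence in $I$ by Krull's intersection theorem. This means that
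$$
f=h_1f_1+\dots+h_Rf_R,\qquad h_k\in\C\{z\},\quad h_k(0)=1.
$$

For large $n$, this identity holds at $\Phi^n(x)$, and $1/2\leq|h_k(\Phi^n(x))|\leq2$ for all $k$. Every large common zero of $u_1,\dots,u_R$ is therefore a zero of $f(\Phi^n(x))$. These common zeros form finitely many arithmetic progressions by the Skolem--Mahler--Lech theorem \cite{Lec53}.

At any other large zero $n$ of $f(\Phi^n(x))$, the greatest of the numbers $\rho_k^n|u_k(n)|$ with $k\leq R$ is positive, and it is at most $4$ times the sum of the others. Comparing it with the second greatest gives \eqref{twosided} for some $k<l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{balance}, it suffices to prove \eqref{polylog} for each $E_{kl}$. Put $\beta=\log(\rho_k/\rho_l)>0$. For $n\in E_{kl}$ we have
$$
\Big|\beta n+\lfloor\log|u_k(n)|\rfloor-\lfloor\log|u_l(n)|\rfloor\Big|\leq1+\log(4R).
$$
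So the two integer parts confine $n$ to an interval of bounded length. By Theorem \ref{orders}, each of them takes at most $C(\log L)^C$ values for $n\in[m,m+L]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alg}]
Let $q$ be the period of the cycle. On each residue class modulo $q$, the orbit converges to an attracting fixed point of $\Phi^q$ with invertible differential. Apply Theorem \ref{main} to each of finitely many local equations of $V$ at this point. The class of sets in its conclusion is closed under finite unions, finite intersections and the maps $n\mapsto qn+b$.
\end{proof}

We turn to Theorem \ref{vs}. Very-sparseness will be checked as follows.

\begin{remark}\label{window}
Suppose that $E\subseteq\N$ has a bounded number of elements in $I_X=[X,\exp(X^{1/3})]$ as the integer $X$ tends to infinity. Then $E$ is very sparse. Indeed, if $X_0$ is large and $X_{j+1}=\lfloor\exp(X_j^{1/3})\rfloor$, then $X_{j+2}\geq e^{X_j}$, while $|E\cap[0,X_j]|=O(j)$.
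\end{remark}

The next lemma provides the sets $\mathcal{N}_s$. For a nonempty finite set $K\subseteq\Z^s$ and integers $n_1<\dots<n_{|K|}$, put
$$
\Delta(\omega)=\det\big(\omega^{n_i\kappa}\big)_{1\leq i\leq|K|,\ \kappa\in K},\qquad\omega\in(S^1)^s.
$$

\begin{lemma}\label{metric}
Let $s\geq2$. For all $\omega$ outside a set $\mathcal{N}_s\subseteq(S^1)^s$ of measure zero, the following holds. For every $K$, every sufficiently large integer $X$, and all $n_1<\dots<n_{|K|}$ in $I_X$, we have $|\Delta(\omega)|>\exp(-X^{1/2})$.
\end{lemma}

\begin{proof}
We use Lawton's inequality \cite[Theorem 1]{Law83}. It states that if a monic polynomial $P\in\C[\zeta]$ has $j\geq2$ nonzero terms, then $\{\zeta\in S^1\mid|P(\zeta)|\leq\varepsilon\}$ has measure at most $c_j\varepsilon^{1/(j-1)}$, with $c_j$ depending only on $j$.

Fix $K$ and put $h=|K|$. Choose $b\in\Z^s$ such that the integers $\kappa\cdot b$, for $\kappa\in K$, are distinct. For fixed $\omega$, the expression $\Delta(\omega_1\zeta^{b_1},\dots,\omega_s\zeta^{b_s})$ is a Laurent polynomial in $\zeta$ with at most $h!$ terms. By the rearrangement inequality, exactly one permutation contributes to its top term. So its top coefficient has modulus one.

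Lawton's inequality and Fubini's theorem now show that $\{|\Delta|\leq\varepsilon\}$ has measure $O(\varepsilon^{1/h!})$ for $\varepsilon<1$, uniformly in the $n_i$. Hence the $\omega$ for which the assertion fails at $X$ have measure
$$
O\big(\exp(hX^{1/3}-X^{1/2}/h!)\big).
$$
This is summable in $X$. The Borel--Cantelli lemma gives a null set for each $K$, and we let $\mathcal{N}_s$ be their union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vs}]
We apply Lemma \ref{balance} to the diagonal map and the orbit $(a_1^n,\dots,a_N^n)$. Here each $u_k$ is a linear combination of $n$-th powers of numbers of modulus one, and the ratios of these numbers lie in $G(a)$.

Fix $k<l$ and a residue class modulo the order of the torsion subgroup of $G(a)$. On this class, $|u_k(n)|=|P(\omega^n)|$ and $|u_l(n)|=|Q(\omega^n)|$ for two Laurent polynomials $P,Q$ in $s$ variables. Let $E$ be the part of $E_{kl}$ in this class. For $n\in E$ we have
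\begin{equation}\label{PQ}
0<|P(\omega^n)|\asymp e^{-\beta n}|Q(\omega^n)|\ll e^{-\beta n},
\end{equation}
where $\beta=\log(\rho_k/\rho_l)>0$. By Remark \ref{window}, it is enough to bound $|E\cap I_X|$ for large $X$. We may assume that $P$ and $Q$ are nonzero. If $s=0$, they are constants and $E$ is finite.

Let $s\geq2$, and let $K$ be the set of exponents occurring in $P$. Suppose that $E\cap I_X$ contains $n_1<\dots<n_{|K|}$. By \eqref{PQ}, the matrix $(\omega^{n_i\kappa})$ sends the nonzero vector of coefficients of $P$ to a vector of size $O(e^{-\beta X})$. Cramer's rule gives $|\Delta(\omega)|\ll e^{-\beta X}$. For large $X$ this contradicts $\omega\notin\mathcal{N}_s$. So $|E\cap I_X|<|K|$.

Finally, let $s=1$ and write $\omega=\ee(\theta)$. We use the three-term cancellation from \cite[Lemma 2.1]{Yan26}. By \eqref{PQ}, for large $n\in E$ we can write
$$
n\theta=\alpha+m_n+\varepsilon_n,\qquad m_n\in\Z,\quad0\neq\varepsilon_n\to0,
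$$
where $\alpha\in[0,1)$ and $\ee(\alpha)$ is one of the finitely many zeros of $P$. We may restrict to the $n$ belonging to one $\alpha$, and assume that there are infinitely many of them. If $\mu$ is the order of $P/Q$ at $\ee(\alpha)$, then \eqref{PQ} says that $|\varepsilon_n|^\mu\asymp e^{-\beta n}$. So $\mu\geq1$ and $|\varepsilon_n|\asymp e^{-cn}$, with $c=\beta/\mu$.

Take three such integers $n<n'<n''$ in $I_X$. The number
$$
(n''-n')(\varepsilon_{n'}-\varepsilon_n)-(n'-n)(\varepsilon_{n''}-\varepsilon_{n'})
$$
is an integer, since $\theta$ and $\alpha$ cancel. It is $O(\exp(X^{1/3}-cX))$, so it vanishes for large $X$. Therefore
$$
e^{-cn}\ll|\varepsilon_n|\leq|\varepsilon_{n'}|+(n'-n)\big(|\varepsilon_{n'}|+|\varepsilon_{n''}|\big)\ll(n'-n)e^{-cn'}.
$$
This bounds $n'-n$ independently of $X$. Hence all these integers in $I_X$, except possibly the last, lie within a bounded distance of the first. Their number is thus bounded, as required.
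\end{proof}

\begin{thebibliography}{BGKT10}

\bibitem[Arn88]{Arn88} V. I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed., Springer, 1988.

\bibitem[BGKT10]{BGKT10} R. L. Benedetto, D. Ghioca, P. Kurlberg, and T. J. Tucker, A gap principle for dynamics, \emph{Compos. Math.} \textbf{146} (2010), 1056--1072.

\bibitem[BGT10]{BGT10} J. P. Bell, D. Ghioca, and T. J. Tucker, The dynamical Mordell--Lang problem for \'etale maps, \emph{Amer. J. Math.} \textbf{132} (2010), 1655--1675.

\bibitem[BGT15]{BGT15} J. P. Bell, D. Ghioca, and T. J. Tucker, The dynamical Mordell--Lang problem for Noetherian spaces, \emph{Funct. Approx. Comment. Math.} \textbf{53} (2015), 313--328.

\bibitem[BGT16]{BGT16} J. P. Bell, D. Ghioca, and T. J. Tucker, \emph{The Dynamical Mordell--Lang Conjecture}, Math. Surveys Monogr. 210, Amer. Math. Soc., 2016.

\bibitem[Bin22]{Bin22} G. Binyamini, Point counting for foliations over number fields, \emph{Forum Math. Pi} \textbf{10} (2022), e6.

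\bibitem[BN17]{BN17} G. Binyamini and D. Novikov, Wilkie's conjecture for restricted elementary functions, \emph{Ann. of Math.} \textbf{186} (2017), 237--275.

\bibitem[BNZ24]{BNZ24} G. Binyamini, D. Novikov, and B. Zak, Wilkie's conjecture for Pfaffian structures, \emph{Ann. of Math.} \textbf{199} (2024), 795--821.

\bibitem[BP89]{BP89} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} \textbf{59} (1989), 337--357.

\bibitem[Chi89]{Chi89} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem[CZ05]{CZ05} P. Corvaja and U. Zannier, $S$-unit points on analytic hypersurfaces, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{38} (2005), 76--92.

\bibitem[GT09]{GT09} D. Ghioca and T. J. Tucker, Periodic points, linearizing maps, and the dynamical Mordell--Lang problem, \emph{J. Number Theory} \textbf{129} (2009), 1392--1403.

\bibitem[GV04]{GV04} A. Gabrielov and N. Vorobjov, Complexity of computations with Pfaffian and Noetherian functions, in \emph{Normal Forms, Bifurcations and Finiteness Problems in Differential Equations}, Kluwer, 2004, 211--250.

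\bibitem[Hab18]{Hab18} P. Habegger, Diophantine approximations on definable sets, \emph{Selecta Math.} \textbf{24} (2018), 1633--1675.

\bibitem[Kho91]{Kho91} A. G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.

\bibitem[Law83]{Law83} W. M. Lawton, A problem of Boyd concerning geometric means of polynomials, \emph{J. Number Theory} \textbf{16} (1983), 356--362.

\bibitem[Lec53]{Lec53} C. Lech, A note on recurring series, \emph{Ark. Mat.} \textbf{2} (1953), 417--421.

\bibitem[Xie17]{Xie17} J. Xie, The dynamical Mordell--Lang conjecture for polynomial endomorphisms of the affine plane, \emph{Ast\'erisque} \textbf{394} (2017).

\bibitem[Xie23]{Xie23} J. Xie, Around the dynamical Mordell--Lang conjecture, arXiv:2307.05885.

\bibitem[Yan26]{Yan26} S. Yang, Very sparse return sets in arithmetic dynamics, arXiv:2609.32181.

\bibitem[Zha26]{Zha26} Y. Zhang, On dynamical Mordell--Lang conjecture for split map, arXiv:2609.07419.

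\end{thebibliography}

\end{document}
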